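# Pure Kitaev interactions between Rydberg electron spins in static arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electron spin interaction recently observed between Rydberg atoms has its Kitaev-to-Heisenberg ratio fixed at −3/2. We show theoretically that spinless Rydberg atoms, used like the ligands of a magnetic insulator, lift this restriction without any driving or applied field. In the near-resonant dipolar model, the spin coupling is governed by the cofactor matrix of the dipole propagator between the two spins. One ligand at the center of a bond tunes the anisotropy continuously and can cancel the Heisenberg term exactly. The remaining Kitaev coupling is about as strong as the measured exchange. With four ligands per bond, a static array reproduces the Kitaev honeycomb Hamiltonian to any prescribed accuracy, with all dipolar tails included and with bounds uniform in system size. The same construction gives every periodic finite-range bilinear coupling between two sublattices. The lattice result is asymptotic and requires widely separated length scales.

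---

The Kitaev honeycomb model [1] hosts a quantum spin liquid because each bond couples only one spin component. In solids, such bonds arise when exchange paths through ligand ions interfere [2], and a residual Heisenberg term readily restores magnetic order [3]. Rydberg arrays have recently acquired a bond-dependent interaction of their own. Li and Zhai [4] predicted that two $S_{1/2}$ atoms with principal quantum numbers differing by two interact through

$$J\left[\mathbf S_A\cdot\mathbf S_B-\tfrac32(\mathbf S_A\cdot\mathbf n)(\mathbf S_B\cdot\mathbf n)\right],\qquad J\propto R^{-6},\tag{1}$$

where $R\mathbf n$ is their separation. Ruan *et al.* [5] observed the resulting spin exchange, and Chen *et al.* [6] measured it spectroscopically. The coefficient $-3/2$, however, does not depend on the principal quantum numbers. The honeycomb array built from Eq. (1) was found to have stripe and singlet-product phases, and no spin liquid [4].

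Here we remove this restriction in three steps. First, we find the exact spin coupling in the presence of spinless atoms, which we call ligands. Second, we show that one ligand turns Eq. (1) into a pure Kitaev bond. Third, we construct static arrays that converge to the Kitaev model, or to any other periodic finite-range bilinear coupling between two sublattices. Proofs are given in the Supplemental Material.

We use the near-resonant channels that dominate the measured exchange [5], and set $\hbar=4\pi\epsilon_0=1$. An $A$ atom has an $S_{1/2}$ doublet and levels $P_j$, $j=\frac12,\frac32$, lying *below* it by $\omega_{Aj}$. A $B$ atom has its $P_j$ levels *above* the doublet by $\omega_{Bj}$. These four frequencies are distinct, and the transition dipoles are $d_{Aj}$ and $d_{Bj}$. In Ref. [5], $A$ is $61S$ and $B$ is $59S$ of rubidium.

A ligand has a state of zero total angular momentum, such as a singlet $S$ Rydberg state of $^{88}$Sr or $^{174}$Yb. It is dipole-coupled to one level of angular momentum one. This level lies either above it by $\omega_L$, with dipole $d_L$, or below it by $\omega_M$, with dipole $d_M$.

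We call an atom a *donor* if its $P$ levels lie below its $S$ state and an *acceptor* otherwise. An atom is *excited* when it occupies a $P$ level. The atoms are at rest, and every pair interacts through

$$\mathbf d_p\cdot T(\mathbf r_{pq})\,\mathbf d_q,\qquad T(\mathbf r)=(I-3\hat{\mathbf r}\hat{\mathbf r}^{\mathsf T})/r^3 .$$

We keep all terms that conserve the number of excited acceptors minus the number of excited donors. This defines the Hamiltonian $H$ to which our results refer. The projector $\mathcal P=1-\mathcal Q$ selects the spin states, in which no atom is excited and the bare energy is zero.

We first consider one $A$ atom, one $B$ atom and any number of acceptor ligands. Their spin levels are the energies $E$ that are eigenvalues of the self-energy $\Sigma(E)=\mathcal PH\mathcal Q(E-\mathcal QH\mathcal Q)^{-1}\mathcal QH\mathcal P$. Let $G(z)$ be the dipole propagator from $B$ to $A$ at frequency $z$, which is $T(R\mathbf n)$ plus all paths through the ligands. Let $\Gamma(z)$ be the vector polarizability tensor of $B$ in their presence. Both are given explicitly in Sec. S1.

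**Result 1.** *For any ligand positions, $\Sigma(E)=\Sigma_0(E)+\mathbf S_A\cdot\mathcal J(E)\,\mathbf S_B$, where $\Sigma_0$ is a scalar and*

$$\mathcal J(E)=-\frac83\sum_j s_j\,d_{Aj}^2\,\operatorname{cof}G(z_j)\,\Gamma(z_j).\tag{2}$$

*Here $z_j=E+\omega_{Aj}$, $s_{1/2}=1$, $s_{3/2}=-1$, and $\operatorname{cof}$ denotes the matrix of cofactors.*

The cofactor matrix of $\operatorname{diag}(g_1,g_2,g_3)$ is $\operatorname{diag}(g_2g_3,g_1g_3,g_1g_2)$. In free space $G\propto\operatorname{diag}(1,1,-2)$, so $\operatorname{cof}G\propto\operatorname{diag}(1,1,-\frac12)$. This recovers Eq. (1), with $J=J_{1/2}+J_{3/2}$ and

$$J_j=\frac{16}{9R^6}\sum_{j'}\frac{s_js_{j'}\,d_{Aj}^2d_{Bj'}^2}{\omega_{Aj}-\omega_{Bj'}}.\tag{3}$$

The ratio $-3/2$ therefore comes from the propagator, and the propagator can be changed. If one eigenvalue of $G$ vanishes, $\operatorname{cof}G$ has rank one and that channel gives an Ising coupling.

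We next place one acceptor ligand midway between $A$ and $B$. With $d=d_{A,3/2}$, we parametrize its detuning by $x>0$:

$$\omega_{A,3/2}-\omega_L=\left(64d_L^2/x-4d^2x\right)R^{-3}.\tag{4}$$

**Result 2.** *For $x$ in a compact interval and $R$ large, the four spin levels are exactly those of $E_0+J_\perp(S_A^xS_B^x+S_A^yS_B^y)+J_\parallel S_A^zS_B^z$, with $z$ along the bond and*

$$\begin{aligned}J_\perp&=Z\left[J_{1/2}+J_{3/2}(1+x)(1-2x)\right]+O(R^{-9}),\\ J_\parallel&=-\tfrac12Z\left[J_{1/2}+J_{3/2}(1+x)^2\right]+O(R^{-9}),\end{aligned}\tag{5}$$

*where $Z=[1+(xd/4d_L)^2]^{-1}$. If $J_{1/2}J_{3/2}>0$, any given ratio $J_\perp/J_\parallel\in(-2,4)$ is attained exactly once $R$ is large enough. In particular, $J_\perp=0$ at $x=x_*+O(R^{-3})$, where $x_*>0$ solves $2x_*^2+x_*=J/J_{3/2}$. The bond is then $K S_A^zS_B^z$, with*

$$K=-\tfrac34Z\left(J+x_*J_{3/2}\right)+O(R^{-9}).\tag{6}$$

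The Kitaev-to-Heisenberg ratio $(J_\parallel-J_\perp)/J_\perp$ can thus take any value below $-3/2$ or above $-3/4$, and can be infinite.

The rubidium states of Ref. [5] satisfy the sign condition, with $J_{3/2}/J\approx0.33$. For $d_L\approx d$ this gives $x_*\approx1.0$ and $K\approx-0.94J$, a ferromagnetic Kitaev bond of nearly the native strength. At the experimental spacing of $9.66\,\mu$m, we estimate a ligand detuning of $0.4$ GHz and $|K|/2\pi\approx0.5$ MHz (Sec. S3).

The cancellation needs only one tuning parameter, which can be $R$. Any small correction that respects time reversal and the symmetry of the line preserves the XXZ form. Since $J_\perp$ changes sign, such a correction moves the Kitaev point without removing it.

Finally, we turn to lattices, where a ligand also affects other bonds and distant spins interact. We suppress both effects by giving each bond its own frequency. Two closely spaced ligands form a dimer with a doubly degenerate mode polarized perpendicular to its axis. This mode responds in only two directions, so by the cofactor law it senses only the spin component along the axis. Its frequency is set by the dimer spacing. We place a donor dimer near the $A$ end of each bond and an acceptor dimer near the $B$ end, and tune them close to resonance with each other.

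To state the result, take a periodic lattice of $A$ and $B$ sites in a plane or slab, and a target

$$H_*=\sum_{i\in A,\,k\in B}\mathbf S_i\cdot\mathcal K_{ik}\,\mathbf S_k ,$$

where the real $3\times3$ matrices $\mathcal K_{ik}$ are periodic and of finite range. A spin atom together with its ligands is a *cluster*. For a sum of terms $O_X$ acting on sets $X$ of clusters, define $\|O\|_{\rm loc}=\max_i\sum_{X\ni i}\|O_X\|$.

**Result 3.** *Suppose that $\omega_L<\omega_{Aj},\omega_{Bj}<\omega_M$ for both $j$. For every $H_*$ and $\epsilon>0$ there are a periodic choice of clusters and constants $\kappa,R_0>0$ with the following property. For every lattice spacing $R>R_0$ and every finite piece of the array, there is a unitary $U=e^\Lambda$, with $\|\Lambda\|_{\rm loc}=O(R^{-3})$, such that*

$$\begin{gathered}UHU^\dagger=H'+\mathcal R,\qquad[H',\mathcal P]=0,\\ H'\mathcal P=(E_0+KH_*+\delta H)\,\mathcal P,\\ \|\delta H\|_{\rm loc}+\|\mathcal R\|_{\rm loc}\le\epsilon K,\qquad K=\kappa R^{-6}.\end{gathered}\tag{7}$$

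*Neither $\kappa$ nor $R_0$ depends on the size of the piece. For the Kitaev honeycomb model, with either sign of each coupling, four ligands per bond suffice.*

For $N$ clusters, Eq. (7) implies that a dressed spin state $U^\dagger\psi$ follows the dynamics of $KH_*$ with norm error at most $\epsilon NK|t|$. Heisenberg, symmetric off-diagonal and Dzyaloshinskii–Moriya couplings are all included, and only positions are changed to select among them. A Zeeman term of order $K$ can also be added, as needed for Kitaev's non-Abelian phase.

In conclusion, spinless atoms turn the fixed interaction of Refs. [4–6] into a programmable one. The earlier proposals known to us for a pure Kitaev model with dipolar particles rely on microwave dressing [7], Raman assistance [8], periodic modulation [9], digital gates [10] or a strong transverse drive [11]. The arrays described here need no drive, and their tails can be made arbitrarily small.

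Several ideas are borrowed. Cancelling isotropic exchange by ligand interference is due to Jackeli and Khaliullin [2]. Nonadditive Rydberg potentials [12], relay atoms [13] and interference between direct and mediated exchange [14] have been studied before. Spin-independent van der Waals forces have been expressed through the propagator of the surroundings [15], and pair couplings have been addressed by frequency [16]. To our knowledge, the cofactor law, the exact Kitaev point and the static lattice construction are new.

Our model omits motion, decay, hyperfine structure and remote levels, and we report no experiment or simulation. Result 2 concerns an isolated bond at realistic scales. Result 3 concerns the Hamiltonian, not state preparation, and we do not claim that its hierarchy of scales fits within present Rydberg lifetimes. Whether the simpler honeycomb array with one central ligand per bond lies in the spin liquid phase remains open.

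### References

[1] A. Kitaev, Ann. Phys. **321**, 2 (2006).
[2] G. Jackeli and G. Khaliullin, Phys. Rev. Lett. **102**, 017205 (2009).
[3] J. Chaloupka, G. Jackeli and G. Khaliullin, Phys. Rev. Lett. **105**, 027204 (2010).
[4] C. Li and H. Zhai, arXiv:2608.23694.
[5] L. Ruan, Z. Zhou, Y. Guo, C. Li and C. Chen, arXiv:2608.23711.
[6] Y. Chen *et al.*, arXiv:2611.21171.
[7] A. V. Gorshkov, K. R. A. Hazzard and A. M. Rey, arXiv:1301.5636.
[8] Y.-H. Chen *et al.*, arXiv:2310.12905.
[9] N. Nishad *et al.*, arXiv:2306.07041.
[10] M. Kalinowski, N. Maskara and M. D. Lukin, arXiv:2211.00017; S. J. Evered *et al.*, Nature **645**, 341 (2025).
[11] R. Verresen and A. Vishwanath, arXiv:2205.15302; R. Verresen, arXiv:2301.11917.
[12] D. Cano and J. Fortágh, Phys. Rev. A **86**, 043422 (2012).
[13] T. Botzung, G. Creutzer, C. Sayrin and J. Schachenmayer, arXiv:2508.02815.
[14] X. Jin, F. Yang, W. Li and X. Q. Shao, arXiv:2609.18447.
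[15] H. Safari, S. Y. Buhmann, D.-G. Welsch and Ho Trung Dung, arXiv:quant-ph/0606080.
[16] C.-L. Hung, A. González-Tudela, J. I. Cirac and H. J. Kimble, PNAS **113**, E4946 (2016).
[17] W. Li, I. Mourachko, M. W. Noel and T. F. Gallagher, Phys. Rev. A **67**, 052502 (2003).
[18] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).
[19] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

---

# Supplemental Material

## S1. The cofactor law

### Response tensors

Repeated Cartesian indices $\alpha,\beta,\gamma$ are summed, and $\boldsymbol\sigma=2\mathbf S$. The projectors on the two $P$ levels are $\Pi_{1/2}=(1-\mathbf L\cdot\boldsymbol\sigma)/3$ and $\Pi_{3/2}=1-\Pi_{1/2}$. Using $\langle\alpha|L^\gamma|\beta\rangle=-i\varepsilon_{\alpha\beta\gamma}$, we obtain

$$\mathcal P d^\alpha\Pi_jd^\beta\mathcal P=d_j^2\left(p_j\delta_{\alpha\beta}+\tfrac i3s_j\varepsilon_{\alpha\beta\gamma}\sigma^\gamma\right),\tag{S1}$$

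with $p_{1/2}=\frac13$ and $p_{3/2}=\frac23$. This fixes the normalization of $d_j$.

Consider a spin atom, labeled $0$, with ligands $m$. Suppose that all these atoms are acceptors or all are donors. Let $h$ be $H$ for acceptors, or $-H$ for donors, restricted to one excitation. Its eigenvalues are the transition frequencies. For real $3\times3$ matrices $C_p$, define

$$\mathbf O=\sum_pC_p\mathbf d_p,\qquad Y^{\alpha\beta}(z)=\mathcal PO^\alpha(z-h)^{-1}O^\beta\mathcal P .$$

For real $z$, each $Y^{\alpha\beta}$ is even under time reversal, and $(Y^{\alpha\beta})^\dagger=Y^{\beta\alpha}$. The symmetric part is therefore a multiple of the identity in spin space. The antisymmetric part is $i$ times a real combination of Pauli matrices. Hence, for all $z$ by analyticity,

$$Y^{\alpha\beta}=Y_0^{\alpha\beta}+i\varepsilon_{\alpha\beta\gamma}\,(\Gamma[Y]\boldsymbol\sigma)^\gamma ,$$

with $Y_0$ symmetric and spin independent. For a bare atom with $\mathbf O=\mathbf d$ we write $Y=\chi$. Then

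$$\Gamma[\chi]=v(z)I,\qquad v(z)=\frac13\sum_j\frac{s_jd_j^2}{z-\omega_j}.$$

We need two identities. The definition $(\operatorname{cof}F)_{\gamma\gamma'}=\frac12\varepsilon_{\alpha\beta\gamma}\varepsilon_{\alpha'\beta'\gamma'}F_{\alpha\alpha'}F_{\beta\beta'}$ gives, for any spin-independent matrix $F$,

$$\Gamma[FYF^{\mathsf T}]=\operatorname{cof}F\;\Gamma[Y].\tag{S2}$$

For responses $Y$ and $Y'$ of two different spins, $\varepsilon_{\alpha\beta\gamma}\varepsilon_{\alpha\beta\gamma'}=2\delta_{\gamma\gamma'}$ gives

$$Y^{\alpha\beta}Y'^{\alpha\beta}=\operatorname{tr}(Y_0Y_0')-8\,\mathbf S\cdot\Gamma[Y]^{\mathsf T}\Gamma[Y']\,\mathbf S'.\tag{S3}$$

### Eliminating the ligands

Let $h_L$ be the block of $h$ in which a ligand is excited. It is real, symmetric and spin independent. Write $g=(z-h_L)^{-1}$, with $3\times3$ blocks $g_{mm'}$, and set

$$\begin{aligned}F&=C_0\pm d_L^2\sum_{m,m'}C_m\,g_{mm'}T_{m'0},\\ W&=d_L^2\sum_{m,m'}T_{0m}\,g_{mm'}T_{m'0},\qquad X=\chi(1-W\chi)^{-1}.\end{aligned}\tag{S4}$$

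Here $T_{pq}=T(\mathbf r_{pq})$. For donors, take the lower sign and replace $d_L$ by $d_M$. We claim that

$$Y=d_L^2\sum_{m,m'}C_m\,g_{mm'}C_{m'}^{\mathsf T}+FXF^{\mathsf T}.\tag{S5}$$

To see this, let $u$ map $|s\rangle\otimes\hat{\mathbf e}_\beta$ to $d_0^\beta|s\rangle$, where $|s\rangle$ is a spin state. Let $h_0$ be the block of $h$ in which atom $0$ is excited. Then $u^\dagger(z-h_0)^{-1}u=\chi$, and the block from atom $0$ to ligand $m$ is $\pm d_LT_{m0}u^\dagger$. Block inversion of $z-h$ gives the first term of Eq. (S5), plus

$$F\,u^\dagger(z-h_0-uWu^\dagger)^{-1}u\,F^{\mathsf T}.$$

The resolvent identity turns the middle factor into $X$, which proves the claim.

The tensor $X$ is itself a response, namely that for $\mathbf O=\mathbf d_0$. The first term of Eq. (S5) is spin independent. Equation (S2) therefore gives

$$\Gamma[Y]=\operatorname{cof}F\;\Gamma[X].\tag{S6}$$

### Proof of Result 1

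Atom $A$ is the only donor. Every excited state connected to $\mathcal P$ thus has $A$ in a level $P_j$ and exactly one excited acceptor. Within $\mathcal Q$ the state of $A$ does not change.

The coupling of $A$ to the other atoms is $\mathbf d_A\cdot\mathbf O$, with $C_p=T_{Ap}$. Consequently

$$\Sigma(E)=\sum_j\left(\mathcal Pd_A^\alpha\Pi_jd_A^\beta\mathcal P\right)Y^{\alpha\beta}(z_j).\tag{S7}$$

Define $G=F$ and $\Gamma=\Gamma[X]$ from Eq. (S4), with $B$ as atom $0$. Equations (S1), (S3) and (S6) then give Eq. (2). They also give $\Sigma_0=\sum_jp_jd_{Aj}^2\operatorname{tr}Y_0(z_j)$. ∎

## S2. The three-atom bond

Let $t=\operatorname{diag}(1,1,-2)$ and $\lambda=R^{-3}$. For the central ligand, $T_{AL}=T_{LB}=8\lambda t$. Define

$$x_j=\frac{64\lambda d_L^2}{z_j-\omega_L}.$$

Equation (S4) gives $W(z_j)=\lambda x_jt^2$ and

$$G(z_j)=\lambda\operatorname{diag}(1+x_j,\;1+x_j,\;4x_j-2).\tag{S8}$$

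Rotations about the bond and reflections in planes containing it force $\Gamma$ to be diagonal, with equal transverse entries. So $\mathcal J=\operatorname{diag}(\mathcal J_\perp,\mathcal J_\perp,\mathcal J_\parallel)$ for every $E$.

The eigenvectors of $\Sigma(E)$ are therefore $|{\uparrow\uparrow}\rangle$, $|{\downarrow\downarrow}\rangle$ and $|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle$. The spin term has eigenvalue $\mathcal J_\parallel/4$ on the first two and $\pm\mathcal J_\perp/2-\mathcal J_\parallel/4$ on the last two. Each exact eigenstate found below projects onto one of these vectors. Its three energies define $E_0$, $J_\perp$ and $J_\parallel$.

Put $E=\lambda w$, and write Eq. (4) as $\omega_{A,3/2}-\omega_L=\lambda\xi$. Then

$$x_{3/2}=\frac{64d_L^2}{\xi+w},\qquad x_{1/2}=O(\lambda).$$

For bounded $w$ and $x_{3/2}$, we have $W=O(\lambda)$, and $z_j$ stays away from both $\omega_{Bj'}$. Hence $\Gamma(z_j)=v_B(\omega_{Aj})I+O(\lambda)$. Inserting Eq. (S8) in Eq. (2) gives

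$$\begin{aligned}\mathcal J_\perp&=\sum_jJ_j(1+x_j)(1-2x_j)+O(\lambda^3),\\ \mathcal J_\parallel&=-\frac12\sum_jJ_j(1+x_j)^2+O(\lambda^3).\end{aligned}\tag{S9}$$

The first term of Eq. (S5) equals $\lambda x_jt^2$. Since $\operatorname{tr}t^2=6$, it gives $\Sigma_0=4\lambda d^2x_{3/2}+O(\lambda^2)$.

Each of the three eigenvalue equations now reads

$$w-\frac{256\,d^2d_L^2}{\xi+w}=\lambda\,(f_0+f).$$

Here $\lambda^2f$ is the relevant eigenvalue of the spin term, and $f_0$ is common to all three equations. Both functions are analytic in $(\lambda,w,\xi)$ near $\lambda=0$ when $\xi+w\neq0$.

At $\lambda=0$, Eq. (4) shows that $w=4d^2x$ is a solution, and that it has $x_{3/2}=x$. The $w$-derivative of the left side is $1+(xd/4d_L)^2=1/Z>0$. The implicit function theorem gives solutions that are smooth in $(\lambda,x)$, with

$$E=4\lambda d^2x+Z\lambda^2(f_0+f)+O(\lambda^3),$$

uniformly on compact intervals of $x$. Taking differences of the three energies yields Eq. (5). The weight of these eigenstates in $\mathcal P$ is $Z+O(\lambda)$.

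Suppose now that $J_{1/2}J_{3/2}>0$. The leading term of $J_\parallel$ never vanishes. The leading ratio $J_\perp/J_\parallel$ tends to $-2$ as $x\to0$ and to $4$ as $x\to\infty$. Given a value in $(-2,4)$, choose two values of $x$ at which the leading ratio lies strictly below and strictly above it. For large $R$ the exact ratio obeys the same inequalities, so by continuity it attains the value.

The leading term of $J_\perp$ has a simple zero at $x_*$, so the exact zero lies within $O(\lambda)$ of it. Substituting $x_*^2=(J/J_{3/2}-x_*)/2$ in $J_\parallel$ gives Eq. (6). ∎

## S3. Estimates for rubidium

This section contains hand estimates, on which the proofs do not depend. The quantum defects of Ref. [17] give the following frequencies $\omega/2\pi$.

| Transition | $j=1/2$ | $j=3/2$ |
|---|---|---|
| $A$: $61S\to60P_j$ | 18.027 GHz | 17.566 GHz |
| $B$: $59S\to59P_j$ | 17.743 GHz | 18.228 GHz |

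Take all transition dipoles equal to $d$. Equation (3) then gives

$$J_{1/2}:J_{3/2}=\left(\tfrac1{0.284}+\tfrac1{0.202}\right):\left(\tfrac1{0.177}-\tfrac1{0.662}\right)\approx0.67:0.33 ,$$

and both parts are positive.

At $R=9.66\,\mu$m, the population measured in Ref. [5] oscillates at $0.47$ MHz when the bond is parallel to the field. In the normalization of Eq. (1), this frequency is $J/2\pi$. Treating it as the zero-field value gives $d^2/R^3\approx2\pi\times4.6$ MHz.

At this spacing $x_{1/2}$ is not negligible, so we use Eq. (S9). With $\Delta=(z_{3/2}-\omega_L)/2\pi$ in GHz,

$$x_{3/2}\approx0.29/\Delta,\qquad x_{1/2}\approx0.29/(\Delta+0.46).$$

The transverse coupling vanishes at $\Delta\approx0.39$, where $x_{3/2}\approx0.75$ and $x_{1/2}\approx0.34$. There $\mathcal J_\parallel\approx-1.1J$. The level shifts and normalization factor neglected here are of order ten percent.

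Transition frequencies of successive ligand states differ by about $3\omega_L/n\approx2\pi\times0.9$ GHz, so a detuning of this size needs no special coincidence. The two-percent spread in $R$ reported in Ref. [5] would leave a fluctuating Heisenberg term of order $0.1|K|$.

## S4. Layout of the array

Sections S4–S6 prove Result 3. Lengths and frequencies are measured in fixed units, and the sites lie at $R\mathbf r_i$. We choose three large numbers in order: a period $\ell$, a cluster size $a$, and $R$.

### Links and colors

Write each $\mathcal K_{ik}$, periodically, as a sum of terms $\kappa'\mathbf e\mathbf f^{\mathsf T}$. We require $\kappa'\ne0$ and unit vectors with

$$\mathbf e\cdot\operatorname{cof}T(\mathbf r_{ik})\,\mathbf f\neq0.\tag{S10}$$

This is always possible. Since $\operatorname{cof}T$ is invertible, two bases in general position satisfy Eq. (S10) for all nine pairs, and we may expand $\mathcal K_{ik}$ in them. We call each term a *link*.

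For the Kitaev model, put the honeycomb in the $(111)$ plane with each bond perpendicular to its Kitaev axis. Taking $\mathbf e=\mathbf f$ along that axis satisfies Eq. (S10), so each bond needs one link.

Enlarge the lattice periods by a factor $\ell$. Give two links the same *color* $c\in\{1,\dots,q\}$ exactly when they differ by a translation of this superlattice. Links meeting at a site have different colors. Color $c$ carries the data $\kappa_c$, $\mathbf e_c$, $\mathbf f_c$ and the bond vector $\mathbf r_c$.

### Dimers

For each link of color $c$, attach two dimers:

- Two donor ligands at $(ca\pm b_c/2)\,\mathbf e_c$ from its $A$ atom.
- Two acceptor ligands at $(ca\pm b_c'/2)\,\mathbf f_c$ from its $B$ atom.

Each cluster then contains only donors or only acceptors. Its different dimers have centers at least $a$ apart. A finite piece of the array consists of whole clusters.

Isolated donor and acceptor dimers have the frequencies

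$$\omega_M-\mu\,d_M^2/b_c^3\quad\text{and}\quad\omega_L+\mu\,d_L^2/b_c'^{\,3},\qquad\mu\in\{\pm1,\pm2\}.$$

The value $\mu=1$ belongs to the symmetric transverse doublet. Choose the spacings so that this doublet lies at $\nu_c\in(\omega_L,\omega_M)$ for the donor and at $\nu_c-\Delta_c$ for the acceptor. Here

$$\Delta_c=\eta_c\,a^{-5},\qquad\eta_c^3=\frac{256\,d_M^4d_L^4\,v_A(\nu_c)\,v_B(\nu_c)}{c^{12}\,\kappa_c}\;\mathbf e_c\cdot\operatorname{cof}T(\mathbf r_c)\,\mathbf f_c ,\tag{S11}$$

with $\eta_c$ the real cube root.

As $a\to\infty$, the frequencies of the clusters tend to $\omega_{Aj}$, $\omega_{Bj}$ and

$$(1-\mu)\omega_M+\mu\nu_c,\qquad(1-\mu)\omega_L+\mu\nu_c .$$

These are affine functions of $(\nu_1,\dots,\nu_q)$. Two of them agree identically only when they are the donor and acceptor doublets with $\mu=1$ and the same color. We fix the $\nu_c$ generically, so that no other limiting frequencies coincide. We also require $v_A(\nu_c)v_B(\nu_c)\neq0$, which excludes finitely many values because $v_A$ and $v_B$ are nonzero rational functions. Then $\eta_c\neq0$.

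## S5. Coupling between two clusters

Write $H=H_0+V$, where $H_0$ contains everything inside the clusters and $V=\sum V_{ik}$ couples different clusters. Note that $H_0\mathcal P=0$. The second-order interaction is

$$H_{ik}=-\mathcal PV_{ik}H_0^{-1}V_{ik}\mathcal P .$$

It vanishes unless one cluster, say $i$, contains donors and the other contains acceptors.

At fixed $a$, we have $V_{ik}=\mathbf D_i\cdot T(R\mathbf r_{ik})\mathbf D_k+O\big((Rr_{ik})^{-4}\big)$, where $\mathbf D$ is the total dipole of a cluster. Let $Y_i$ be the response for $\mathbf O=\mathbf D_i$, and let $\Gamma_i=\Gamma[Y_i]$. The sum over intermediate states is the sum of the residues of $Y_i^{\alpha\beta}(TY_kT)^{\alpha\beta}$ at the poles of $Y_i$. By Eqs. (S2) and (S3), $H_{ik}$ equals a constant plus $\mathbf S_i\cdot\mathcal J_{ik}\mathbf S_k$, up to $O\big((Rr_{ik})^{-7}\big)$, where

$$\mathcal J_{ik}=-\frac8{R^6}\oint\frac{dz}{2\pi i}\;\Gamma_i(z)^{\mathsf T}\operatorname{cof}T(\mathbf r_{ik})\,\Gamma_k(z).\tag{S12}$$

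The contour encloses the poles of $Y_i$ and none of those of $Y_k$. We evaluate it as $a\to\infty$, with constants that may depend on $\ell$.

### Nonresonant poles

Surround each limiting frequency of cluster $i$ that is not shared with cluster $k$ by a small circle of fixed radius. Both resolvents are $O(1)$ on these circles. They contribute $O(1)\,(Rr_{ik})^{-6}$ to $\mathcal J_{ik}$.

### Resonant poles

If the two clusters share color $c$, use the circle $|z-\nu_c|=|\Delta_c|/2$. On it, both $|z-\nu_c|$ and $|z-\nu_c+\Delta_c|$ are of order $a^{-5}$.

Consider cluster $i$, and let $\Pi_c$ project on the $\mu=1$ doublet of its dimer of color $c$. This doublet couples to the other dimers with strength $O(a^{-3})$. Their frequencies are a finite distance from $\nu_c$. Block inversion with respect to $\Pi_c$ gives three kinds of blocks of $g$:

- The diagonal block is $[z-\nu_c+O(a^{-6})]^{-1}$.
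- The off-diagonal blocks are $O(a^2)$.
- The remaining block is $O(1)$.

Hence

$$g=\frac{\Pi_c}{z-\nu_c}+O(a^4).$$

The same argument, with the spin atom included, places the nearby poles of $Y_i$ within $O(a^{-6})$ of $\nu_c$. Those of $Y_k$ lie within $O(a^{-6})$ of $\nu_c-\Delta_c$. The circle therefore separates them.

Now insert $g$ in Eq. (S4), with all $C_p=I$. The four blocks of $\Pi_c$ within the dimer each equal $\frac12(I-\mathbf e_c\mathbf e_c^{\mathsf T})$. The tensor $T(ca\,\mathbf e_c)$ acts as $(ca)^{-3}$ on the transverse plane. Therefore

$$F=-\frac{2d_M^2\,(I-\mathbf e_c\mathbf e_c^{\mathsf T})}{(ca)^3(z-\nu_c)}+O(a),\qquad W=O(a^{-1}).$$

The first term of $F$ is of order $a^2$, and $\operatorname{cof}(I-\mathbf e\mathbf e^{\mathsf T})=\mathbf e\mathbf e^{\mathsf T}$. Also $\Gamma[X]=v_A(\nu_c)I+O(a^{-1})$. Equation (S6), applied to each cluster in turn, gives

$$\begin{aligned}\Gamma_i&=\frac{4d_M^4\,v_A(\nu_c)\,\mathbf e_c\mathbf e_c^{\mathsf T}}{(ca)^6(z-\nu_c)^2}+O(a^3),\\ \Gamma_k&=\frac{4d_L^4\,v_B(\nu_c)\,\mathbf f_c\mathbf f_c^{\mathsf T}}{(ca)^6(z-\nu_c+\Delta_c)^2}+O(a^3).\end{aligned}$$

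The leading terms are of order $a^4$, and the circle has length $O(a^{-5})$. The errors thus contribute $O(a^2)(Rr_{ik})^{-6}$ to Eq. (S12).

The residue of $(z-\nu_c)^{-2}(z-\nu_c+\Delta_c)^{-2}$ at $\nu_c$ is $-2/\Delta_c^3$. With Eq. (S11), the leading contribution of color $c$ to $\mathcal J_{ik}$ is

$$K\,\kappa_c\,\mathbf e_c\mathbf f_c^{\mathsf T}\;\frac{\mathbf e_c\cdot\operatorname{cof}T(\mathbf r_{ik})\,\mathbf f_c}{\mathbf e_c\cdot\operatorname{cof}T(\mathbf r_c)\,\mathbf f_c},\qquad K=\frac{a^3}{R^6}.\tag{S13}$$

### Summing the tails

For the two ends of a link, Eq. (S13) is exactly $K$ times the target term. For any other pair sharing color $c$, the separation $\mathbf r_{ik}$ differs from $\mathbf r_c$ by a nonzero superlattice vector. Since $\|\operatorname{cof}T(\mathbf r)\|=2r^{-6}$, these pairs contribute at most $CK\ell^{-6}$ per site for large $\ell$. The constant $C$ depends only on the links of $H_*$.

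The other errors are summable over the lattice. Thus $\sum H_{ik}=E_0+KH_*+\delta H$, with

$$\|\delta H\|_{\rm loc}\le K\left(C\ell^{-6}+C_\ell\,a^{-1}+C_{\ell,a}\,R^{-1}\right).\tag{S14}$$

No constant depends on the size of the array.

## S6. Many-body corrections

### Absence of resonances

Let $X$ be a set of at most three clusters. We need $H_{0,X}$ to be invertible on states with $n$ excited donors and $n$ excited acceptors, for $n=1,2$. We show that an arbitrarily small change of geometry ensures this.

Set $a=\infty$, and treat all $b_c$ and $b_c'$ as independent variables. Each eigenvalue is a sum of acceptor frequencies, affine in the $b_c'^{\,-3}$, minus a sum of donor frequencies, affine in the $b_c^{-3}$. It vanishes identically only if both sums are constant and equal.

For $n=1$, the constant sums are $\omega_{Bj'}$ and $\omega_{Aj}$, which differ.

For $n=2$, one of the clusters holds two excitations. Its dimers have distinct colors, and its spin atom holds at most one excitation. Its frequency sum is therefore constant only if both atoms of one dimer are excited, giving $2\omega_M$ or $2\omega_L$. The constant acceptor sums are $2\omega_L$ and $\omega_{Bj}+\omega_{Bj'}$, all smaller than $2\omega_M$. The constant donor sums are $2\omega_M$ and $\omega_{Aj}+\omega_{Aj'}$, all larger than $2\omega_L$. So no eigenvalue vanishes identically.

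There are finitely many types of cluster. The product of all the relevant determinants is real analytic in $(a^{-1},b_c,b_c')$, including at $a^{-1}=0$, and is not identically zero. Its zero set has empty interior. We can therefore make it nonzero by changing $a$ and the spacings by less than $a^{-7}$. This alters $\Delta_c$ by a relative amount $O(a^{-2})$ and leaves Eq. (S14) intact. The inverses are then bounded independently of $R$ and of the array size.

### Local block diagonalization

We use a local Schrieffer–Wolff transformation, following the method of Refs. [18,19]. For a Hermitian $O=\sum_XO_X$, define

$$\begin{aligned}O^{\rm od}&=\sum_X\left(\mathcal Q_XO_X\mathcal P_X+{\rm h.c.}\right),\\ \mathcal LO&=\sum_X\left(H_{0,X}^{-1}\mathcal Q_XO_X\mathcal P_X-{\rm h.c.}\right).\end{aligned}$$

Here $\mathcal P_X=1-\mathcal Q_X$ projects on states with no excitation in $X$. Then $[\mathcal LO,H_0]=-O^{\rm od}$, and $O-O^{\rm od}$ commutes with $\mathcal P$. Set

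$$\Lambda_1=\mathcal LV,\qquad\Phi=[\Lambda_1,V-\tfrac12V^{\rm od}],\qquad\Lambda_2=\mathcal L\Phi,\qquad\Lambda=\Lambda_1+\Lambda_2 .$$

Each term of $\Phi$ acts on at most three clusters and creates at most two donor–acceptor pairs. All the inverses needed here were therefore shown to exist above.

Suppose that the terms of $O$ and $O'$ act on at most $k$ and $k'$ clusters. Only overlapping terms contribute to their commutator, and a given cluster belongs to one of the two supports. Hence

$$\|[O,O']\|_{\rm loc}\le2(k+k')\,\|O\|_{\rm loc}\|O'\|_{\rm loc}.\tag{S15}$$

The sum of $r^{-3}$ converges in two dimensions. Thus $V$ and $\Lambda_1$ have local norm $O(R^{-3})$, while $\Phi$ and $\Lambda_2$ have local norm $O(R^{-6})$.

Each commutator with $\Lambda$ adds at most two clusters to a support. Iterating Eq. (S15) for $k\le3$ gives

$$\|\operatorname{ad}_\Lambda^nO\|_{\rm loc}\le n!\,\left(12\|\Lambda\|_{\rm loc}\right)^n\|O\|_{\rm loc}.$$

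With $\Omega=[\Lambda,H_0]=-V^{\rm od}-\Phi^{\rm od}$, the series

$$e^\Lambda He^{-\Lambda}=H_0+\sum_{n\ge0}\operatorname{ad}_\Lambda^n\left(\frac V{n!}+\frac\Omega{(n+1)!}\right)$$

therefore converges in local norm for large $R$, uniformly in the array size. It equals $H'+\mathcal R$, where

$$\begin{aligned}H'&=H_0+(V-V^{\rm od})+(\Phi-\Phi^{\rm od}),\\ \mathcal R&=[\Lambda_2,V+\tfrac12\Omega]-\tfrac12[\Lambda_1,\Phi^{\rm od}]+(\text{terms with }n\ge2).\end{aligned}$$

It follows that $[H',\mathcal P]=0$ and $\|\mathcal R\|_{\rm loc}\le C_{\ell,a}R^{-9}$.

Since $\mathcal PV\mathcal P=0$, we have $H'\mathcal P=\frac12\mathcal P[\Lambda_1,V]\mathcal P$. Excitations created on one pair of clusters can be removed in one step only by the term on that same pair. Hence $H'\mathcal P=\sum H_{ik}$, which was evaluated in Sec. S5.

Choose $\ell$, then $a$, then $R_0$, so that each of the three terms in Eq. (S14), and $\|\mathcal R\|_{\rm loc}$, is below $\epsilon K/4$ for $R>R_0$. This proves Eq. (7), with $\kappa=a^3$. ∎

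The dynamical bound in the main text follows from Duhamel's formula and $\|O\|\le N\|O\|_{\rm loc}$. A linear Zeeman term of local norm $O(K)$ commutes with $\mathcal P$ and changes by only $O(R^{-9})$ under $U$. It is therefore simply added to $KH_*$.
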